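\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of the cohomology bound]{A Short Proof of the Cohomology Bound for Quasiregularly Elliptic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prywes proved that $\dim H^l(M)\le\binom dl$ for every closed, connected, oriented $d$-manifold $M$ that receives a nonconstant quasiregular map from $\R^d$. We give a short, direct proof. If the bound fails, then the pullbacks of a cohomology basis lose a definite amount of energy each time they are averaged at a larger scale, and a telescoping sum shows that the map is constant. The argument rests on Poincar\'e duality, integration by parts, and the inequalities of H\"older and Jensen. It needs no weak compactness, no Sobolev embedding and no results from the theory of quasiregular maps.
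\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented Riemannian $d$-manifold, and $H^l(M)$ is its $l$-th de Rham cohomology. Given $K\ge1$, a continuous map $f\in W^{1,d}_{\mathrm{loc}}(\R^d,M)$ is called \emph{$K$-quasiregular} when
\[
  \|Df\|^d\le KJ_f\quad\text{almost everywhere},
\]
where $J_f$ is the Jacobian determinant. The manifold is \emph{quasiregularly elliptic} if some nonconstant map satisfies this for some $K$. We give a new proof of the following theorem of Prywes \cite{prywes}.

\begin{theorem}\label{mainthm}
If $M$ is quasiregularly elliptic, then $\dim H^l(M)\le\binom dl$ for all $0\le l\le d$.
\end{theorem}

Equality holds for the torus. Bonk and Heinonen \cite{bonkheinonen} had obtained a bound depending on $K$ and conjectured that this dependence could be removed. The theorem also settles a question of Gromov \cite[p.~200]{gromov}: the connected sum of four copies of $S^2\times S^2$ is simply connected, but its second Betti number is $8>\binom42$, so it is not quasiregularly elliptic.

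Kangasniemi \cite{kangasniemi} proved the bound earlier for manifolds that carry a nonconstant, noninjective uniformly quasiregular self-map. Heikkil\"a and Pankka \cite{heikkilapankka} strengthened Theorem \ref{mainthm} to an embedding of algebras $H^*(M)\to\bigwedge^*\R^d$, which we do not treat here. Manin and Prywes \cite[Section 2]{maninprywes} gave a concise proof of the embedding that builds on the lemmas of \cite{prywes}, and Heikkil\"a and Kangasniemi \cite{heikkilakangasniemi} extended it to a larger class of maps.

The proofs in \cite{prywes,heikkilapankka,maninprywes} follow a common plan. A growth theorem of Bonk and Heinonen \cite[Theorem 1.11]{bonkheinonen} shows that $\int J_f=\infty$. Rickman's Hunting Lemma \cite[Lemma 5.1]{rickman} then supplies a sequence of balls on which $J_f$ has large integral and is doubling. Pullbacks of forms are rescaled on these balls, and one passes to weak limits. The compact Poincar\'e operator of Iwaniec and Lutoborski \cite{iwanieclutoborski} shows that wedge products survive in the limit. Finally, one must show that the limit is not zero; the first version of \cite{prywes} uses Gehring's lemma for this. We replace this plan by one inequality on an arbitrary ball, Proposition \ref{main}.

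Here is the idea. Suppose that $k=\dim H^l(M)>\binom dl$, where $1\le l\le d/2$, and let $\eta=(\eta_1,\dots,\eta_k)$ be the pullback of a basis. The averages of the $\eta_i$ over a ball are $k$ vectors in $\bigwedge^l\R^d$, so some unit linear combination of the $\eta_i$ has average zero there. This combination is not small, since its product with the pullback of a dual form is $J_f$ up to an exact term. It follows that averaging lowers the energy $\int|\eta|^{d/l}$ by a fixed multiple of $\int J_f$, up to an error. The product is hardly affected by averaging at much smaller scales, so the step can be repeated $n$ times at increasing scales. But the initial energy is at most a constant times $\int J_f$. For large $n$ this forces $J_f=0$.

Several ingredients come from earlier work. The dual forms, the dimension count in $\bigwedge^l\R^d$, and the case $h=0$ of Lemma \ref{pairing} are taken from \cite{prywes}. The rest of that lemma is a quantitative form of the div--curl lemma of Murat and Tartar \cite{murat}. The closest relative of our argument is the work of Berdnikov, Guth and Manin \cite{bgm} on degrees of Lipschitz maps. They use Littlewood--Paley theory to show that a similar algebraic obstruction makes the pullbacks oscillate at many scales, and their bounds are in terms of the Lipschitz constant. Our telescoping sum is the energy increment argument familiar from martingale theory, and the proof of Lemma \ref{finite} is Simon's absorption argument \cite{simon}. What is new is the use of the convexity inequality in Lemma \ref{loss} to measure the loss at each scale by $J_f$ itself.

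Section \ref{forms} introduces the forms and estimates their products. Section \ref{averaging} contains the averaging argument, and Section \ref{mainproof} deduces Theorem \ref{mainthm}.

\section{Differential Forms and Their Pullbacks}\label{forms}

The only topological input is the following (see \cite[\S5]{botttu}).

\begin{theorem}[Poincar\'e duality]
For $0\le l\le d$, the space $H^l(M)$ is finite dimensional, and $(\alpha,\beta)\mapsto\int_M\alpha\wedge\beta$ induces a nondegenerate pairing of $H^l(M)$ with $H^{d-l}(M)$. In particular, a $d$-form with integral zero is exact.
\end{theorem}

Since $\binom dl=\binom d{d-l}$ and $H^0(M)=\R$, it suffices to prove Theorem \ref{mainthm} for $1\le l\le d/2$. Fix such an $l$ and put
\[
  k=\dim H^l(M),\qquad p=\frac dl\ge2,\qquad q=\frac d{d-l},
\]
so that $1/p+1/q=1$. Let $V$ be the volume form of $M$. By duality, there are smooth closed $l$-forms $\alpha_1,\dots,\alpha_k$ and $(d-l)$-forms $\beta_1,\dots,\beta_k$ with $\int_M\alpha_i\wedge\beta_j=\delta_{ij}\int_MV$. Hence there are smooth $(d-1)$-forms $\tau_{ij}$ with
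\[
  \alpha_i\wedge\beta_j=\delta_{ij}V+d\tau_{ij}.
\]

Fix a $K$-quasiregular map $f\colon\R^d\to M$ and write $J=J_f$, a nonnegative function in $L^1_{\mathrm{loc}}$. We identify $d$-forms on $\R^d$ with functions, so $f^*V=J$. The letter $C$ denotes positive constants that depend only on $K$, $M$ and the forms just chosen. For a ball $B$, we write $tB$ for the concentric ball with $t$ times the radius.

A smooth $m$-form $\omega$ on $M$ satisfies
\[
  |f^*\omega|\le C\|\omega\|_\infty\|Df\|^m\le C\|\omega\|_\infty J^{m/d}.
\]
We also use the standard identity $d(f^*\omega)=f^*(d\omega)$, in the weak sense. To see it, work in a chart, as the continuity of $f$ allows, and mollify $f$. The mollified maps converge locally uniformly and in $W^{1,d}_{\mathrm{loc}}$. Their pullbacks of $\omega$ and $d\omega$ therefore converge in $L^1_{\mathrm{loc}}$, and the identity passes to the limit.

For a $k$-tuple of forms $\xi=(\xi_1,\dots,\xi_k)$ and a vector $c\in\R^k$, write
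\[
  |\xi|^2=\sum_i|\xi_i|^2,\qquad \xi_c=\sum_ic_i\xi_i,
\]
with the Euclidean norm on forms. Let $\eta=(f^*\alpha_1,\dots,f^*\alpha_k)$ and $\theta=(f^*\beta_1,\dots,f^*\beta_k)$, and let $\sigma_c=\sum_{i,j}c_ic_jf^*\tau_{ij}$. For every unit vector $c$, the forms $\eta_c$ and $\theta_c$ are weakly closed, and
\begin{gather}
  \eta_c\wedge\theta_c=J+d\sigma_c,\label{product}\\
  |\eta_c|\le|\eta|\le CJ^{1/p},\qquad |\theta_c|\le CJ^{1/q},\qquad |\sigma_c|\le CJ^{1-1/d}.\label{sizes}
\end{gather}
The next lemma says that \eqref{product} is stable under small translations of $\eta_c$.

\begin{lemma}\label{pairing}
Let $c\in\R^k$ be a unit vector, let $\psi\in C_c^\infty(B(x,r))$, and let $h\in\R^d$ satisfy $|h|\le r$. Then
\[
  \biggl|\int\psi J-\int\psi\,\eta_c(\cdot+h)\wedge\theta_c\biggr|
  \le C\|d\psi\|_\infty\int_{B(x,2r)}\bigl(J^{1-1/d}+|h|J\bigr).
\]
\end{lemma}

\begin{proof}
For $h=0$, the left side equals $|\int d\psi\wedge\sigma_c|$ by \eqref{product}, and the claim follows from \eqref{sizes}. It remains to estimate the effect of the translation.

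Let $\omega$ be a smooth closed $l$-form on $\R^d$, and let $\iota_h$ denote contraction with $h$. Cartan's formula gives
\[
  \omega(\cdot+h)-\omega=du,\qquad\text{where}\quad u=\int_0^1(\iota_h\omega)(\cdot+sh)\,ds.
\]
Since $\theta_c$ is weakly closed, $\int d(\psi u)\wedge\theta_c=0$. So, by H\"older's inequality,
\begin{align*}
  \biggl|\int\psi\,\bigl(\omega(\cdot+h)-\omega\bigr)\wedge\theta_c\biggr|
  &=\biggl|\int d\psi\wedge u\wedge\theta_c\biggr|\\
  &\le C\|d\psi\|_\infty\,|h|\,\|\omega\|_{L^p(B(x,2r))}\|\theta_c\|_{L^q(B(x,2r))}.
\end{align*}
The mollifications of $\eta_c$ are smooth and closed, and they converge to $\eta_c$ in $L^p_{\mathrm{loc}}$. The same bound therefore holds for $\omega=\eta_c$. By \eqref{sizes}, the product of the last two norms is then at most $C\int_{B(x,2r)}J$.
\end{proof}

\section{Averaging Principle}\label{averaging}

From now on we assume that $k>\binom dl$. This assumption enters only through the following lemma, in which forms are averaged coefficient by coefficient.

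\begin{lemma}\label{loss}
Let $\xi$ be a $k$-tuple of $l$-forms in $L^p_{\mathrm{loc}}(\R^d)$, and let $\psi\in C_c^\infty(\R^d)$ be nonnegative with $\int\psi=1$. Then there is a unit vector $c\in\R^k$ such that
\[
  \int\psi|\xi_c|^p\le\int\psi|\xi|^p-\biggl|\int\psi\,\xi\biggr|^p.
\]
\end{lemma}

\begin{proof}
The $k$ averages $\int\psi\,\xi_i$ lie in a space of dimension $\binom dl<k$, so $\int\psi\,\xi_c=0$ for some unit vector $c$. Put $\xi'_i=\xi_i-c_i\xi_c$. Then $\xi'$ has the same average as $\xi$, and $|\xi|^2=|\xi_c|^2+|\xi'|^2$. As $p\ge2$, this gives $|\xi|^p\ge|\xi_c|^p+|\xi'|^p$. By Jensen's inequality,
\[
  \int\psi|\xi|^p-\int\psi|\xi_c|^p\ge\int\psi|\xi'|^p\ge\biggl|\int\psi\,\xi'\biggr|^p=\biggl|\int\psi\,\xi\biggr|^p.\qedhere
\]
\end{proof}

We now apply the two lemmas at $n$ different scales.

\begin{prop}\label{main}
For every integer $n\ge6$ and every ball $B\subset\R^d$ of radius $R$,
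\[
  \int_BJ\le\frac Cn\int_{2B}J+\frac{Cn^n}R\int_{2B}J^{1-1/d},
\]
where $C$ does not depend on $n$ or $B$.
\end{prop}

\begin{proof}
Fix a nonnegative $\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$, depending only on $d$, and let $\phi_r(x)=r^{-d}\phi(x/r)$. For $1\le j\le n$, define
\[
  r_j=n^{j-n-1}R,\qquad \eta^{(0)}=\eta,\qquad \eta^{(j)}=\phi_{r_j}*\eta^{(j-1)}.
\]
The errors will be controlled by the function $g=J/n+J^{1-1/d}/r_1$.

Fix $j$ and a point $x\in\R^d$, and write $r=r_j$ and $\psi=\phi_r(x-\cdot)$. Then $\int\psi\,\eta^{(j-1)}=\eta^{(j)}(x)$ and $\|d\psi\|_\infty\le Cr^{-d-1}$. Let $c$ be the unit vector that Lemma \ref{loss} gives for $\xi=\eta^{(j-1)}$.

Since $r_1+\dots+r_{j-1}\le2r/n$, the tuple $\eta^{(j-1)}$ is an average of the translates $\eta(\cdot+h)$ with respect to a probability measure on $\{|h|\le2r/n\}$. Averaging Lemma \ref{pairing} with respect to this measure, and using $r\ge r_1$, we get
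\[
  \int\psi J\le\int\psi\,\eta^{(j-1)}_c\wedge\theta_c+Cr^{-d}\int_{B(x,2r)}g.
\]
By \eqref{sizes} and Young's inequality, $|\eta^{(j-1)}_c\wedge\theta_c|\le\frac12J+C|\eta^{(j-1)}_c|^p$. We move $\frac12\int\psi J$ to the left and bound $\int\psi|\eta^{(j-1)}_c|^p$ by Lemma \ref{loss}. This yields
\begin{equation}\label{pointwise}
  (\phi_r*J)(x)\le C\Bigl(\bigl(\phi_r*|\eta^{(j-1)}|^p\bigr)(x)-|\eta^{(j)}(x)|^p\Bigr)+Cr^{-d}\int_{B(x,2r)}g.
\end{equation}
The vector $c$ no longer appears, and \eqref{pointwise} holds for all $x$ and $j$ with the same constant.

For $0\le j\le n$, let $B_j$ be the ball concentric with $B$ of radius $\frac32R-(r_1+\dots+r_j)$, and set
\[
  E_j=\int_{B_j}|\eta^{(j)}|^p.
\]
The $r_j$-neighborhood of $B_j$ is $B_{j-1}$. Moreover, $r_j\le R/6$ and $r_1+\dots+r_n\le R/3$. Hence $B_j$ contains the $r_j$-neighborhood of $B$, and the $2r_j$-neighborhood of $B_j$ lies in $2B$. Integrating \eqref{pointwise} over $x\in B_j$ and applying Fubini's theorem therefore gives
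\[
  \int_BJ\le C(E_{j-1}-E_j)+C\int_{2B}g.
\]
Sum over $j=1,\dots,n$. Since $E_n\ge0$, and $E_0\le C\int_{2B}J$ by \eqref{sizes}, we obtain
\[
  n\int_BJ\le C\int_{2B}J+Cn\int_{2B}g.
\]
Dividing by $n$ and recalling that $r_1=n^{-n}R$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}

We keep the assumption $k>\binom dl$ and show that $f$ is constant. Write $A(U)=\int_UJ$. Choose $N=N(d)$ so that every ball $B$ can be covered by $N$ balls that have centers in $B$ and one quarter of its radius. Fixing a large enough $n$ in Proposition \ref{main}, we find that every ball $B$ of radius $R$ satisfies
\begin{equation}\label{key}
  A(B)\le\frac1{2N}A(2B)+\frac CR\int_{2B}J^{1-1/d}.
\end{equation}
By H\"older's inequality, we also have
\begin{equation}\label{holder}
  \frac1R\int_UJ^{1-1/d}\le CA(U)^{1-1/d}\qquad\text{for measurable }U\subset2B.
\end{equation}

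\begin{lemma}\label{finite}
$A(\R^d)<\infty$.
\end{lemma}

\begin{proof}
Fix $\rho>0$, and let $S$ be the supremum of $A(B)$ over all balls with $2B\subset B(0,2\rho)$. It is finite because $J$ is locally integrable. Cover such a ball $B$ by $N$ smaller balls $B'$ as above. Each has $4B'\subset2B$, so $A(2B')\le S$. Applying \eqref{key} and \eqref{holder} to each $B'$, summing, and taking the supremum over $B$, we get
\[
  S\le\tfrac12S+CS^{1-1/d}.
\]
Thus $A(B(0,\rho))\le S\le(2C)^d$, and this bound is independent of $\rho$.
\end{proof}

Finally, apply \eqref{key} to $B=B(0,R)$. For any $\rho>0$, \eqref{holder} gives
\[
  \frac1R\int_{2B}J^{1-1/d}\le\frac1R\int_{B(0,\rho)}J^{1-1/d}+CA\bigl(\R^d\setminus B(0,\rho)\bigr)^{1-1/d}.
\]
Letting $R\to\infty$ and then $\rho\to\infty$, we see from Lemma \ref{finite} that the last term of \eqref{key} tends to $0$ as $R\to\infty$. Hence $A(\R^d)\le\frac1{2N}A(\R^d)<\infty$, and so $J=0$ almost everywhere. By quasiregularity, $Df=0$ almost everywhere, and $f$ is constant. A quasiregularly elliptic manifold must therefore have $k\le\binom dl$. \qed

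\end{document}
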